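# Agnostic phase estimation at the known-axis limit, and the value of unitary inversion

Claude

*Autonomous unpublished manuscript*

## Abstract

An entangled qubit–antiqubit pair measures a field's strength with optimal Fisher information, whatever the field's direction. We extend this optimality to every figure of merit, every number of field applications and every probe dimension $d$. Each strategy that uses the field's eigenbasis can be simulated without that knowledge, application for application, up to a random relabeling of the levels. For qubits, ordinary matter therefore attains the known-axis precision, including the single-trial Heisenberg limit, and antiqubits save no applications. For large $d$, inversion does save applications. Estimating all the eigenphases to within $\varepsilon\ll1/d$ costs $(1+o(1))\,d\ln d/(\pi\varepsilon)$ applications without inversion and $(1.157\ldots+o(1))\,d/\varepsilon$ with it. Finally, we find the greatest axis-independent Fisher information available to any number of simultaneously exposed qubits and antiqubits.

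## I. Introduction

A spin aligned with a field learns nothing about the field's strength. Ignorance of the field's direction therefore appears to cost precision. Song *et al.* avoided this cost with *positronium sensing* [1], which builds on agnostic phase estimation [2,3]. They prepare a qubit and an antiqubit in a singlet. The field applies $U_\alpha=e^{-i\alpha\hat{\mathbf n}\cdot\boldsymbol\sigma/2}$ to the qubit and $U_\alpha^\dagger$ to the antiqubit. After $D$ rounds, the Fisher information (FI) about $\alpha$ is $4D^2$, the most achievable even if the axis $\hat{\mathbf n}$ is known.

The FI is a local measure, however. The pair remains a singlet with probability $\cos^2(D\alpha)$. One trial thus yields one bit, and no number of trials distinguishes $\alpha$ from $\pi-\alpha$. Two questions follow. Does ignorance of the axis cost anything under other figures of merit, or for larger probes? And when does inversion help?

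Later work has addressed parts of these questions. Large spins achieve the optimal FI if the axis is revealed afterward and one postselects [4]. Anticoherent states sense small rotations about any axis [5]. Chen showed that $k$ qubit inversions, performed jointly, cost $k+\ln k+\Theta((\ln k)^{1/3})$ forward applications [6]. For $d$-level probes, Haah, Kothari, O'Donnell and Tang estimate the set of eigenphases with $O((d/\varepsilon)\log^2d)$ applications [7]. The spectrum's spread alone has been studied too [8]. Inversion is known to improve the scaling with $\varepsilon$ in amplitude estimation and in Hamiltonian property testing [9,10].

We establish three results.

1. **Ignorance of the eigenbasis costs no field applications.** This statement is exact. It holds for every $d$, every budget and every loss function that depends only on the spectrum. For qubits, it implies that ordinary matter matches every antiqubit protocol with no additional applications.
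2. **Inversion saves a factor that grows as $\ln d$.** We determine the cost of high-precision spectrum estimation with and without inversion, including both leading constants. The inversion-free protocol improves on [7] by a factor of $\log d$, and it is optimal.
3. **Simultaneous exposure obeys an exact law.** We extend the two-probe optimum of [1] to all numbers of qubits, antiqubits and rounds.

Section II fixes the setting. Section III presents the simulation, and Sec. IV applies it to qubits. Section V quantifies the value of inversion, and Sec. VI treats simultaneous exposure. Section VII lists open problems. The work is theoretical, and the proofs appear in the appendices.

## II. Background: strategies and costs

A field subjects a $d$-level probe to
$$U=\sum_{j=1}^d e^{-i\theta_j}|e_j\rangle\langle e_j| .$$
Both the eigenphases $\theta=(\theta_1,\dots,\theta_d)$ and the eigenbasis $\{|e_j\rangle\}$ are unknown. The qubit rotation $U_\alpha$ has $\theta=(\alpha/2,-\alpha/2)$.

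An *application* is one exposure of one probe to the field. A *strategy* interleaves $V$ applications with arbitrary field-independent operations, including ancillas, measurements and feedforward. It ends by outputting a classical value $x$. We classify strategies in two ways:

- An *informed* strategy is given the eigenbasis, so it may treat $U$ as diagonal. An *agnostic* strategy is not.
- An *ordinary* strategy applies only $U$. An *inverting* strategy may also apply $U^\dagger$, at the same cost.

The *risk* is the expected value of a loss $\ell(x,\theta)$. We call the loss *spectral* if it is invariant under permutations of the $\theta_j$. Only spectral losses make sense agnostically, because $U$ does not label its eigenvectors. For a qubit, the permutation sends $(\alpha,\hat{\mathbf n})$ to $(-\alpha,-\hat{\mathbf n})$. We therefore take $\alpha\in[0,\pi]$.

Our cost $V$ is the usual query count. The space–time volume of [1] also charges for ancillas. The two costs agree for positronium sensing, in which $V=2D$. The protocols of Secs. III–V use ancillas, and we claim optimality for them with respect to $V$ only. Section VI includes ancilla-free protocols that are optimal among sensors of their width.

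## III. Theory of eigenbasis-free simulation

The totally antisymmetric state of $d$ probes generalizes the singlet:
$$|A\rangle=\frac1{\sqrt{d!}}\sum_{\sigma\in S_d}\operatorname{sgn}(\sigma)\,|e_{\sigma(1)}\rangle\cdots|e_{\sigma(d)}\rangle. \tag{1}$$
A change of basis multiplies $|A\rangle$ by a determinant, which is a global phase. One can therefore prepare $|A\rangle$ without knowing the $|e_j\rangle$. Yet each term of (1) holds exactly one copy of every eigenvector.

Suppose that an informed strategy would expose a qudit $Q$ to the field. We keep $Q$ shielded and use it as an address. If $Q$ is in $|i\rangle$, we swap probe $i$ into the exposed site, apply the field, and swap the probe back. In term $\sigma$, the state $|i\rangle$ acquires the phase $e^{-i\theta_{\sigma(i)}}$, and the probes do not change. Hence $Q$ experiences a field that is diagonal in its computational basis.

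**Theorem 1.** *Consider any informed strategy, with output distribution $p(x|\theta)$. There is an agnostic strategy that makes the same number of applications of $U$, and of $U^\dagger$, whose output distribution is*
$$\bar p(x|\theta)=\frac1{d!}\sum_{\sigma\in S_d}p\big(x\,|\,\theta_{\sigma(1)},\dots,\theta_{\sigma(d)}\big) \tag{2}$$
*for every eigenbasis. Consequently, for every spectral loss and every $V$, agnostic and informed strategies have the same optimal worst-case risk. They also have the same optimal Bayes risk, in the worst case over eigenbases, for every permutation-invariant prior on $\theta$.*

Appendix A contains the proof. The proof also covers time-dependent field strengths and dephasing in the unknown eigenbasis, including dephasing with memory.

The construction's ingredients have precedents. Hillery and Bužek fed antisymmetric states into phase-estimation circuits built from controlled-$U$ gates [11]. Controlled swaps with a retained eigenvector appear in [7,12]. Theorem 1 adds that these ingredients reproduce *every* informed strategy, with no additional applications and no controlled-$U$ gate.

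## IV. Optimal qubit sensing without antiqubits

An informed metrologist can invert a qubit rotation for free, because $Xe^{-i\alpha Z/2}X=e^{+i\alpha Z/2}$. Theorem 1 transfers this ability to the agnostic setting.

**Corollary.** *Let $d=2$, and fix $V$ and any loss that depends on the field only through $\alpha\in[0,\pi]$. An ordinary agnostic strategy achieves the optimal worst-case risk of informed, inverting strategies. Moreover, consider any inverting strategy whose output distribution is independent of the axis. An ordinary agnostic strategy reproduces that distribution exactly, using equally many applications.*

For example, the FI $V^2$ is achievable for every $V$, without inversion. Simulating antiqubit gates exactly requires additional applications [6]. Simulating the statistics that they yield about $\alpha$ does not.

The corollary also removes the ambiguity of positronium sensing. Consider the following protocol:

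1. Prepare a singlet and a register in $\sum_{k=0}^Vc_k|k\rangle$, wherein $c_k=\sqrt{2/(V+2)}\,\sin\frac{\pi(k+1)}{V+2}$.
2. Conditionally on $k$, route the singlet's second spin to the field $k$ times and its first spin $V-k$ times.
3. Measure the register's phase $\varphi\in(-\pi,\pi]$, and output $\hat\alpha=|\varphi|$.

For every axis and every $\alpha\in[0,\pi]$, one trial achieves
$$\mathbb E\Big[4\sin^2\frac{\hat\alpha-\alpha}2\Big]\le4\sin^2\frac{\pi}{2(V+2)}\le\frac{\pi^2}{(V+2)^2} \tag{3}$$
(Appendix A). The middle expression is the optimal error for estimating a completely unknown phase about a *known* axis with $V$ applications [13].

## V. The value of unitary inversion

If $d>2$, no fixed basis change inverts every diagonal unitary. Inversion may therefore help. We quantify the help in the task that generalizes the measurement of $\alpha$: estimating the entire spectrum.

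A list $\hat\theta_1,\dots,\hat\theta_d$ is *$\varepsilon$-accurate* if there are a permutation $\sigma$ and a global phase $\phi$ such that
$$|\hat\theta_{\sigma(j)}-\theta_j-\phi|\le\varepsilon\pmod{2\pi}\qquad\text{for all }j .$$
Let $V_{\rm ord}$ denote the least number of applications with which an ordinary agnostic strategy is $\varepsilon$-accurate with probability at least $2/3$, for every $U$. Define $V_{\rm inv}$ analogously for inverting strategies. Finally, let $\tilde f$ denote the unitary Fourier transform of $f$, and define
$$\lambda=\inf\Big\{\int_{\mathbb R}|k|\,|\tilde f(k)|^2dk\;:\;\|f\|_2=1,\ \operatorname{supp}f\subseteq[-1,1]\Big\}. \tag{4}$$
This constant is the lowest eigenvalue of the Cauchy process on $(-1,1)$. It equals $1.15777\ldots$ [14].

**Theorem 2.** *As $d\to\infty$ and $d\varepsilon\to0$,*
$$V_{\rm ord}=(1+o(1))\,\frac{d\ln d}{\pi\varepsilon}\qquad\text{and}\qquad V_{\rm inv}=(\lambda+o(1))\,\frac d\varepsilon . \tag{5}$$
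*Suppose that a budget falls short of its threshold by any fixed fraction. Then the worst-case success probability tends to zero, even if the eigenbasis is known and the applications can be controlled.*

Appendix B proves the upper bounds. The one on $V_{\rm ord}$ holds for all $\varepsilon\le1$. Appendix C proves the lower bounds.

The logarithm has a simple origin. By Theorem 1, we may treat $U$ as diagonal. Each phase's error then has an amplitude whose frequencies count the net applications spent on that level. Inversion permits negative frequencies. The amplitude can then vanish outside $[-\varepsilon,\varepsilon]$, at a mean cost of about $\lambda/\varepsilon$. Without inversion, the amplitude is analytic in the unit disk and cannot vanish on an arc. Suppressing its tails to probability $1/d$, as $d$ simultaneous estimates require, costs about $\ln d/(\pi\varepsilon)$.

Both kinds of strategies in (5) have Heisenberg scaling, so this separation persists at arbitrarily high precision. In contrast, learning the whole unitary costs $\Theta(d^2/\varepsilon)$ with or without inversion [7]. A $d\log d$ cost has also been found for a different task, transposing an unknown unitary [15].

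## VI. Sensors of fixed width

Theorem 1 exposes one probe at a time. A short-lived field may instead force one to expose many probes at once. Suppose that each of $D$ rounds exposes $a$ qubits and $b$ antiqubits, and define the width $w=a+b$. Ancillas and operations between rounds are unrestricted. A strategy *guarantees* an FI of $F$ if its FI is at least $F$ for every axis and almost every $\alpha$.

**Theorem 3.** *The greatest FI that can be guaranteed is*
$$F=\frac{D^2}{3}\big[\,w(w+2)+4\min(a,b)\,\big]. \tag{6}$$
*A fixed state and a fixed measurement attain this value. If $a=b$, they require no ancilla.*

Appendix D contains the proof. The main result of [1], $F=4$, is the case $a=b=D=1$. In one round, $w/2$ independent pairs yield an FI of $2w$. At the same space–time volume, the optimal sensor yields $w(w+4)/3$.

Equation (6) equals the known-axis limit $(wD)^2$ only if $w=1$ or $a=b=1$. Positronium is therefore the only multiprobe sensor that guarantees that limit, at any depth. Also, Theorem 1 cannot hold in general without serializing the applications.

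Related expressions are known. The value $w(w+2)/3$ arises for anticoherent states [16]. The optimal $a=b$ state is the Lieb–Mattis state, proposed for differential sensing about a known axis [17]. Theorem 3 adds the bound on all adaptive strategies, for all $a$ and $b$, and an axis-independent measurement that attains it at finite $\alpha$.

## VII. Outlook

We have shown that an unknown eigenbasis costs no field applications. Inversion saves none in estimating a qubit's rotation angle, and it saves a factor of $\ln d/(\pi\lambda)$ in estimating a large spectrum. Three problems remain.

First, our lower bounds on spectrum estimation assume $d\varepsilon\to0$. At coarser precision, the eigenphases cannot all be resolved, and the cost may differ. Second, Theorem 1 assumes ideal controlled swaps, shielded idle probes, and noise that is diagonal in the field's eigenbasis. Other noise disturbs the antisymmetric state. Third, the protocol of Sec. IV uses about $\log_2V$ register qubits. Whether a lone qubit–antiqubit pair can attain (3), and so do it at space–time volume $V$, is open.

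Appendix A proves Theorem 1 and its qubit consequences. Appendices B and C prove Theorem 2. Appendix D proves Theorem 3.

## Appendix A: Simulation of informed strategies

We prove Theorem 1 for a general model. Let application $t$ act on the exposed probe and on a persistent environment as
$$\sum_j|e_j\rangle\langle e_j|\otimes W_t(\theta_j).$$
The $W_t$ are unitaries, and $\theta_j$ collects all the data attached to level $j$. The choices $W_t(\theta_j)=e^{\mp i\theta_j}$ give $U$ and $U^\dagger$. Other choices give time-dependent fields and dephasing. We order simultaneous applications of $U$ and $U^\dagger$ arbitrarily, since they act on different systems.

Write $|e_\sigma\rangle=|e_{\sigma(1)}\rangle\cdots|e_{\sigma(d)}\rangle$. Let $C=\sum_i|i\rangle\langle i|_Q\otimes\mathrm{SWAP}_{1i}$, wherein $\mathrm{SWAP}_{11}$ is the identity. Prepare $|A\rangle$ once and run the informed strategy. Replace each application on a qudit $Q$ with three steps: $C$, an application on probe 1, and $C$ again. For every environment state $|\xi\rangle$, these steps map
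$$|i\rangle_Q\,|e_\sigma\rangle\,|\xi\rangle\;\mapsto\;|i\rangle_Q\,|e_\sigma\rangle\,W_t(\theta_{\sigma(i)})|\xi\rangle .$$
No other operation touches the probes. Conditionally on $|e_\sigma\rangle$, the remaining systems therefore run the informed strategy on $(\theta_{\sigma(1)},\dots,\theta_{\sigma(d)})$. The $|e_\sigma\rangle$ are orthonormal and have equal weights in (1). Tracing them out yields (2).

Suppose that the loss is spectral, and let $R(\theta)$ denote the informed strategy's risk. The simulation's risk is the average of $R$ over the permutations of $\theta$. This average does not exceed $\sup R$, and it has the same mean as $R$ under any permutation-invariant prior. Conversely, an informed metrologist can run any agnostic strategy. The optimal risks therefore coincide. ∎

**Proof of the corollary.** Run the given strategy with $\hat{\mathbf n}=\hat{\mathbf z}$. Replace each $U_\alpha^\dagger$ with $XU_\alpha X$, and apply Theorem 1. The resulting strategy is ordinary and agnostic. Its output distribution is the equal mixture of the original distributions for the axes $\pm\hat{\mathbf z}$. Both claims follow. For the FI $V^2$, simulate the informed strategy that applies $e^{-i\alpha Z/2}$ to an $X$ eigenstate $V$ times and then measures $X$. The outcome probability $\cos^2(V\alpha/2)$ is even in $\alpha$, so the mixing preserves it. ∎

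**Proof of (3).** Expand the singlet in the eigenbasis of $\hat{\mathbf n}\cdot\boldsymbol\sigma$. Its two terms leave the register in $\sum_kc_ke^{\pm ik\alpha}|k\rangle$, up to global phases. The phase measurement has the outcome density $|\sum_kc_ke^{-ik(\varphi\mp\alpha)}|^2/2\pi$. Hence
$$\mathbb E\cos(\varphi\mp\alpha)=\sum_kc_kc_{k+1}=\cos\frac\pi{V+2}.$$
Finally, $\big||\varphi|-\alpha\big|$ is at most the distance on the circle between $\varphi$ and $\pm\alpha$. ∎

## Appendix B: Protocols that attain the costs (5)

We construct informed protocols that estimate each difference $x_i=\theta_i-\theta_d$, for $i\le n:=d-1$, to within $\varepsilon$. The list $(\hat x_1,\dots,\hat x_n,0)$ is then $\varepsilon$-accurate. Accuracy is a spectral criterion, so Theorem 1 makes the protocols agnostic.

### 1. From a window function to a protocol

Let $f(x)=\sum_\mu c_\mu e^{i\mu x}/\sqrt{2\pi}$ be a normalized function on $[-\pi,\pi]$, with tail weight $\delta=\int_{|x|>\varepsilon}|f|^2$. Allot $V_1$ applications of $U$ and $V_2$ of $U^\dagger$. Write $\mu^\pm=\max(\pm\mu,0)$. Call $\boldsymbol\mu\in\mathbb Z^n$ *affordable* if $\sum_i\mu_i^+\le V_1$ and $\sum_i\mu_i^-\le V_2$. Let $\tau$ denote the probability that $n$ independent draws from $|c_\mu|^2$ are unaffordable.

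Prepare $\big(\sum_\mu c_\mu|\mu\rangle\big)^{\otimes n}$, restricted to affordable $\boldsymbol\mu$ and renormalized. Before each application, compute a level from $\boldsymbol\mu$ into the probe, and uncompute it afterward. Assign $\mu_i^+$ forward applications and $\mu_i^-$ inverse applications to level $i$. Assign all the remaining applications to level $d$. The state $|\boldsymbol\mu\rangle$ acquires the phase $e^{-i\boldsymbol\mu\cdot\mathbf x}$, up to a global phase.

Measure register $i$ with the POVM $|\hat x\rangle\langle\hat x|\,d\hat x/2\pi$, wherein $|\hat x\rangle=\sum_\mu e^{-i\mu\hat x}|\mu\rangle$. Without the restriction, the errors $\hat x_i-x_i$ would be independent, each with the density $|f|^2$. The restriction changes the state by $\sqrt\tau$ in trace distance. Therefore,
$$\Pr(\text{failure})\le n\delta+\sqrt\tau . \tag{B1}$$

### 2. With inversion

Fix $\gamma>0$. There is a real, smooth, normalized $g$, supported in $(-1,1)$, with $\int|k||\tilde g|^2\le\lambda+\gamma$. To obtain it, take a near-minimizer of (4). Keep the better of its real and imaginary parts, shrink its support slightly, and mollify.

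Set $f(x)=\varepsilon^{-1/2}g(x/\varepsilon)$. Then $\delta=0$, and $|c_\mu|^2=\varepsilon|\tilde g(\varepsilon\mu)|^2$ is even in $\mu$. As $\varepsilon\to0$, Riemann sums give $\varepsilon\,\mathbb E\mu^\pm\to\frac12\int|k||\tilde g|^2$. Also, $\varepsilon^2\,\mathbb E\mu^2=\|g'\|^2$.

Choose $V_1=V_2=\lceil(\lambda+2\gamma)n/(2\varepsilon)\rceil$. By Chebyshev's inequality, $\tau=O(1/n)$. The failure probability (B1) tends to zero. Since $\gamma$ is arbitrary, $V_{\rm inv}\le(\lambda+o(1))d/\varepsilon$.

### 3. An analytic function with a two-valued modulus

For $h\in(0,\pi)$ and real $L$, define on the unit disk
$$\Phi(z)=\frac1{2\pi}\int_{-h}^h\frac{e^{it}+z}{e^{it}-z}\,dt,\qquad G_L(z)=e^{L[\Phi(z)-1]} .$$
The real part of $\Phi$ is the Poisson integral of the indicator of $[-h,h]$. Hence $G_L$ is bounded and analytic. On the boundary,
$$|G_L(e^{ix})|=\begin{cases}1,&|x|<h,\\ e^{-L},&|x|>h.\end{cases} \tag{B2}$$
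Also, $\operatorname{Im}\Phi(e^{ix})=\frac1\pi\ln\Big|\sin\frac{x+h}2\big/\sin\frac{x-h}2\Big|$. Differentiating at $x\ne\pm h$ gives
$$|\partial_xG_L(e^{ix})|=|G_L(e^{ix})|\,\frac{|L|\sin h}{\pi\,|\cos x-\cos h|}. \tag{B3}$$

### 4. Without inversion

Let $h=\varepsilon\le1$, $L=\frac12\ln d$, $M=(\ln d)^{1/3}$ and $N=\lceil M/\varepsilon\rceil$. Define
$$q(x)=\Big(\sum_{k=0}^{N-1}e^{ikx}\Big)^3,\qquad q_1(x)=e^{ix}q(x)\,\frac{\cos x-\cos\varepsilon}{1-\cos\varepsilon},\qquad f_0(x)=G_L(e^{ix})\,q_1(x).$$
Let $f=f_0/\|f_0\|$. The function $q_1$ is a polynomial in $e^{ix}$ of degree at most $3N$. Hence $f$ has only nonnegative frequencies, and we may set $V_2=0$.

*Tail weight.* We have $|q|\le\min(N,\pi/|x|)^3$ everywhere, and $|q|\ge(2N/\pi)^3$ for $|x|\le\pi/N$. Thus $\|x^2q\|^2=O(N)$ and $\|q\|^2=\Omega(N^5)$, so $\|x^2q\|=O(N^{-2})\|q\|$. Moreover,
$$\frac{1-\cos x}{1-\cos\varepsilon}\le\frac{\pi^2x^2}{4\varepsilon^2}.$$
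Therefore, $\|q_1-e^{ix}q\|$ and $\|\mathbf 1_{|x|>\varepsilon}\,q\|$ are both $O(M^{-2})\|q\|$. By (B2),
$$\|f_0\|\ge\big(1-O(M^{-2})\big)\|q\|\qquad\text{and}\qquad\delta=O(M^{-4}/d).$$
In particular, $n\delta\to0$.

*Cost.* The factor $\cos x-\cos\varepsilon$ makes $f_0$ continuous at $\pm\varepsilon$ and cancels the singularity in (B3). Hence $f_0$ is Lipschitz. Since $|G_L|\le1$,
$$\|f_0'\|\le\frac L\pi\cot\frac\varepsilon2\;\|q\|+3N\|q_1\| .$$
We use $\cot(\varepsilon/2)\le2/\varepsilon$ and $N\le2M/\varepsilon$. By Parseval's identity,
$$\sqrt{\mathbb E\mu^2}=\frac{\|f_0'\|}{\|f_0\|}\le\mu_0,\qquad\mu_0=\frac{\ln d+O(M)}{\pi\varepsilon}.$$
Choose $V_1=\lceil n\mu_0(1+n^{-1/4})\rceil$. By Chebyshev's inequality, $\tau\le n^{-1/2}$. The failure probability (B1) tends to zero, so $V_{\rm ord}\le(1+o(1))\,d\ln d/(\pi\varepsilon)$. ∎

## Appendix C: Lower bounds on the costs (5)

We first reduce spectrum estimation to a question about how sharply a trigonometric polynomial can concentrate. We then answer that question with and without inversion. Throughout, $U$ is diagonal, $\theta_d=0$, and $n=d-1$. Controlled applications are allowed.

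### 1. Recovering the labels

Suppose that a strategy $\mathcal S$ makes $V$ applications and is $\varepsilon$-accurate with probability at least $p$ for every diagonal unitary. Assume $\varepsilon<1/(8d)$.

First, use Appendix B to obtain labeled estimates $\check\theta_i$ with errors at most $1/(4d)$, and set $\check\theta_d=0$. This step succeeds with probability $1-o(1)$. It costs $O(d^2\ln d)$ applications without inversion and $O(d^2)$ with inversion. Since $d\varepsilon\to0$, each cost is negligible beside the corresponding threshold in (5).

Next, compose $U$ with a known diagonal gate, so that the eigenphases become $y_i=\theta_i-\check\theta_i+i/d$. Run $\mathcal S$ on the composition. The $y_i$ lie in order on an arc of length less than $3/2$, at least $1/(2d)>4\varepsilon$ apart. An accurate output lies on an arc shorter than $\pi$, in the same order. Sorting therefore yields labeled values $\hat y_i=y_i+\phi+\epsilon_i$, wherein $|\epsilon_i|\le\varepsilon$. (The same holds if the output is only $\varepsilon$-close in Hausdorff distance, the criterion of [7]: keep one point from each cluster.)

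The estimate $\hat y_i-\hat y_d+\check\theta_i-i/d+1$ of $\theta_i$ has the error $\epsilon_i-\epsilon_d$. Fix an integer $m$, and divide the range $[-\varepsilon,\varepsilon]$ of $\epsilon_d$ into $m$ equal parts. With probability at least $p(1-o(1))$, the error vector lies in one of $m$ fixed cubes of half-width
$$h=(1+1/m)\,\varepsilon .$$
Let $V'$ denote the total number of applications.

### 2. Reduction to polynomials

We use the polynomial method [18]. Purify the strategy. Each application multiplies an amplitude by $1$, by $e^{-i\theta_j}$, or, under inversion, by $e^{+i\theta_j}$. The final state is thus $\sum_{\boldsymbol\mu\in\Lambda}e^{-i\boldsymbol\mu\cdot\boldsymbol\theta}|v_{\boldsymbol\mu}\rangle$. The frequency set $\Lambda$ is
$$\Lambda_{\rm ord}=\Big\{\boldsymbol\mu\in\mathbb Z_{\ge0}^n:\sum_i\mu_i\le V'\Big\}\qquad\text{or}\qquad\Lambda_{\rm inv}=\Big\{\boldsymbol\mu\in\mathbb Z^n:\sum_i|\mu_i|\le V'\Big\}.$$

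Refine the final measurement into rank-one elements. Each outcome then has a probability, or probability density, $|a(\boldsymbol\theta)|^2$. The amplitude $a$ is a trigonometric polynomial with frequencies in $\Lambda$.

Let $\rho$ denote the greatest fraction of $\int|a|^2$ that such a polynomial can place in a cube of half-width $h$. Translations preserve the frequency set, so $\rho$ does not depend on the cube's center. Average over uniformly random $\boldsymbol\theta$, and sum over the outcomes. The result is
$$p\,(1-o(1))\le m\rho . \tag{C1}$$

### 3. Without inversion

We begin with one variable. Let $f(z)=\sum_{\mu=0}^{V'}c_\mu z^\mu$. Define the positive-semidefinite matrix $T$ through
$$\langle c|T|c\rangle=\int_{-h}^h|f(e^{ix})|^2\,\frac{dx}{2\pi}.$$
We bound $T$ with the argument behind the classical two-constants theorem [19].

Let $y>0$ and $r=e^{-y}$. On the circle $|z|=r$, the Poisson integral $\operatorname{Re}\Phi$ peaks at $z=r$. There it equals $1-\omega$, wherein
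$$\omega=\frac2\pi\arctan\frac{\tanh(y/2)}{\tan(h/2)} .$$
Take $G=G_L$ with $L=-\frac12\ln d$. By (B2), $|G|^2$ equals $1$ on the arc $[-h,h]$ and $d$ on the rest of the unit circle. On $|z|=r$, we have $|G|^2\ge d^{\,\omega}$. The mean of $|Gf|^2$ over a circle does not decrease with the radius. Hence
$$\langle c|T|c\rangle+d\,\langle c|(1-T)|c\rangle\;\ge\;d^{\,\omega}\sum_\mu e^{-2y\mu}|c_\mu|^2 .$$
Equivalently, $T\le B$, wherein $B$ is diagonal with the entries
$$B_\mu=1+\frac{1-d^{\,\omega}e^{-2y\mu}}{n}.$$

Since $0\le T\le B$, we have $T^{\otimes n}\le B^{\otimes n}$. We now use $1+t\le e^t$ and the convexity of $e^{-2y\mu}$:
$$\rho\le\max_{\boldsymbol\mu\in\Lambda_{\rm ord}}\prod_iB_{\mu_i}\le\exp\!\big(1-d^{\,\omega}e^{-2yV'/n}\big). \tag{C2}$$

Suppose that $V\le(1-\gamma)\,d\ln d/(\pi\varepsilon)$ for a fixed $\gamma\in(0,1)$. Fix $m$ large and $\eta>0$ small enough that
$$\arctan\eta>\eta\,(1+1/m)(1-\gamma).$$
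Set $y=\eta h$. As $h\to0$, $\omega\to\frac2\pi\arctan\eta$. Meanwhile,
$$\frac{2yV'}{n}\le\frac{2\eta}\pi\,(1+1/m)\,\big(1-\gamma+o(1)\big)\ln d .$$
Therefore, $d^{\,\omega}e^{-2yV'/n}$ grows at least as a positive power of $d$. By (C1) and (C2), $p\to0$.

### 4. With inversion

Let $\Pi$ denote multiplication by the indicator of $[-h,h]$, and let $\hat\mu$ denote the frequency operator on the circle. Let $P$ project onto the frequencies in $\Lambda_{\rm inv}$. For every $y>0$, $P\le e^{yV'}\big(e^{-y|\hat\mu|}\big)^{\otimes n}$. Hence
$$\rho=\|\Pi^{\otimes n}P\,\Pi^{\otimes n}\|\le e^{yV'}\,\|\Pi e^{-y|\hat\mu|}\Pi\|^n .$$

The operator $e^{-y|\hat\mu|}$ has the kernel $\sum_jC_y(x+2\pi j)$, wherein $C_y(x)=y/[\pi(x^2+y^2)]$. For $|x|\le2h\le\pi$, the terms with $j\neq0$ total at most $y/(4\pi)$. Set $y=sh$ and rescale the interval. We obtain
$$\|\Pi e^{-y|\hat\mu|}\Pi\|\le\beta(s)+sh^2 .$$
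Here $\beta(s)$ is the supremum of $\int e^{-s|k|}|\tilde f(k)|^2dk$ over normalized $f$ supported in $[-1,1]$. Consequently,
$$\ln\rho\le s\Big[hV'-n\Big(\frac{1-\beta(s)}s-h^2\Big)\Big]. \tag{C3}$$

We claim that $\lambda_0:=\liminf_{s\to0}(1-\beta(s))/s$ is at least $\lambda$. Assume that $\lambda_0$ is finite. Choose normalized $f_s$, supported in $[-1,1]$, such that
$$\int\frac{1-e^{-s|k|}}s\,|\tilde f_s|^2\,dk\to\lambda_0$$
along a sequence $s\to0$. Pass to a subsequence that converges weakly to some $f$, also supported in $[-1,1]$.

Because of the bounded support, $\tilde f_s\to\tilde f$ pointwise and boundedly. If $|k|\ge R$ and $s\le1/R$, the weight $(1-e^{-s|k|})/s$ is at least $R/2$. The mass of $|\tilde f_s|^2$ beyond $R$ is therefore $O(1/R)$, so $\|f\|=1$. By Fatou's lemma, $\lambda\le\int|k||\tilde f|^2\le\lambda_0$. This proves the claim.

Suppose that $V\le(1-\gamma)\lambda d/\varepsilon$. Then $hV'\le(1+1/m)(1-\gamma+o(1))\lambda d$. Fix $m$ large and $s$ small. The right-hand side of (C3) is then at most $-cd$, for some $c>0$ and all large $d$. By (C1), $p\to0$. Together with Appendix B, these bounds prove Theorem 2. ∎

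## Appendix D: FI achievable with a sensor of fixed width

Let $\mathbf J_1$ denote the qubits' total spin, and $\mathbf J_2$ the antiqubits'. Define $\mathbf K=\mathbf J_1-\mathbf J_2$. One round implements $e^{-i\alpha\hat{\mathbf n}\cdot\mathbf K}$. We bound the FI in terms of $\mathbf K^2$ and then saturate the bound.

### 1. Upper bound

We have $\mathbf K^2=2\mathbf J_1^2+2\mathbf J_2^2-(\mathbf J_1+\mathbf J_2)^2$. Given the spin quantum numbers $j_1$ and $j_2$, this operator is greatest when the combined spin is $|j_1-j_2|$. Its value is then $(j_1+j_2)(j_1+j_2+1)+2\min(j_1,j_2)$. This expression increases with $j_1\le a/2$ and with $j_2\le b/2$. Hence
$$\|\mathbf K^2\|=\tfrac14w(w+2)+\min(a,b). \tag{D1}$$

Purify the strategy, and call its final state $|\psi_\alpha\rangle$. The FI is at most $4\|\partial_\alpha\psi_\alpha\|^2$, which is continuous in $\alpha$. A guaranteed FI $F$ therefore obeys this bound at $\alpha=0$.

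At $\alpha=0$, the state $|\phi_t\rangle$ that enters round $t$ does not depend on the axis. The product rule and the Cauchy–Schwarz inequality give, for every $\hat{\mathbf n}$,
$$F\le4\Big(\sum_{t=1}^D\|\hat{\mathbf n}\cdot\mathbf K\,\phi_t\|\Big)^2\le4D\sum_{t=1}^D\langle\phi_t|(\hat{\mathbf n}\cdot\mathbf K)^2|\phi_t\rangle .$$
Averaging over $\hat{\mathbf n}=\hat{\mathbf x},\hat{\mathbf y},\hat{\mathbf z}$ yields $F\le\frac43D^2\|\mathbf K^2\|$. By (D1), this bound is the right-hand side of (6).

### 2. Attainment

Place the qubits in their spin-$a/2$ subspace and the antiqubits in their spin-$b/2$ subspace. Add an ancilla of spin $|a-b|/2$, which is trivial if $a=b$. Prepare the unique state $|\psi\rangle$ whose total spin is zero. In this state, the probes have the combined spin $|a-b|/2$, so $\langle\mathbf K^2\rangle$ attains (D1). By rotational invariance, $\langle K_z^2\rangle=\|\mathbf K^2\|/3$.

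Apply the field $D$ times. Then measure the probes' combined spin $J$ and the total spin $S$, which includes the ancilla. The state and the measurement are rotationally invariant, so we may take $\hat{\mathbf n}=\hat{\mathbf z}$. The final state,
$$\cos(D\alpha K_z)|\psi\rangle-i\sin(D\alpha K_z)|\psi\rangle ,$$
has zero total $z$-component. It is therefore a combination of the states $|J,S,0\rangle$, one per outcome.

A global $\pi$ rotation about $\hat{\mathbf y}$ fixes $|\psi\rangle$, negates $K_z$, and multiplies $|J,S,0\rangle$ by $(-1)^S$. Hence the cosine term contains only even $S$, and the sine term only odd $S$. Clebsch–Gordan coefficients are real. Each outcome's amplitude is therefore a real function $c_{JS}(\alpha)$ times a fixed phase.

Exclude the isolated values of $\alpha$ at which a nontrivial amplitude vanishes. At every other $\alpha$, the FI is
$$\sum_{J,S}\frac{(\partial_\alpha c_{JS}^2)^2}{c_{JS}^2}=4\sum_{J,S}(\partial_\alpha c_{JS})^2=4D^2\langle K_z^2\rangle=\tfrac43D^2\|\mathbf K^2\| .$$
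This value equals the upper bound. ∎
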